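\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Signalizer functors and the associativity of partial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Signalizer Functor Theorem assembles a compatible family of $p'$-subgroups of a given group into a single $p'$-subgroup.
Such families also arise in Chermak's localities, which need not embed in any group.
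We prove that in rank at least four no ambient group is needed: every abstract compatible family of finite $p'$-groups is the family of centralizers in a unique finite $p'$-group.
In rank three this fails at every prime.
As a consequence, the higher Segal degree of Hackney and Lynd controls global associativity for a natural class of localities.
A punctured group with $p$-solvable local subgroups and an elementary abelian Sylow subgroup embeds in a group unless its degree is three, and from degree four on it comes from a finite $p$-solvable group.
For arbitrary Sylow subgroups the same holds in large degree, provided the fusion system is constrained.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an elementary abelian $p$-group of rank $m(A)$ acting on a finite group $G$.
A \emph{signalizer functor} assigns to each $a\in A^\#=A\smallsetminus 1$ an $A$-invariant $p'$-subgroup $\theta(a)$ of $C_G(a)$, subject to
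\[
\theta(a)\cap C_G(b)\le\theta(b)\qquad\text{for all } a,b\in A^\#.
\]
The following result is one of the foundations of the classification of finite simple groups.
For solvable $\theta(a)$ it is due to Goldschmidt \cite{Gol} in rank at least four and to Glauberman \cite{Gla} in rank three.
The general case is due to McBride \cite{McB}, and uses the known list of simple groups.

\begin{theorem}[Signalizer Functor Theorem]\label{sft}
If $m(A)\ge3$, then the subgroup $K=\gen{\theta(a)\mid a\in A^\#}$ is a $p'$-group, and $C_K(a)=\theta(a)$ for all $a\in A^\#$.
\end{theorem}

The theorem is meant to produce a global object from local ones, but a global object is already present in its hypothesis.
It is $G$ that multiplies an element of $\theta(a)$ with an element of $\theta(b)$, and that guarantees associativity.

This matters in the localities of Chermak \cite{Che}, which retain the $p$-local subgroups of a finite group and discard the rest.
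A locality is a partial group, and it may have a word with two bracketings that multiply to different elements.
Such words are the only obstruction to embedding a partial group in a group \cite{HLS}.
Hackney and Lynd \cite{HL} measure a different kind of associativity.
Their \emph{degree} of a partial group $L$ is the least $k\ge 1$ for which $L$ is lower $(2k{-}1)$-Segal.
They identify it with a Helly number and propose it as an invariant of $p$-local structure.
We will remove the ambient group from Theorem~\ref{sft}, and use the result to relate the two kinds of associativity.

\subsection{Signalizer functors without a group: main result}

\begin{definition}
An \emph{$A$-amalgam} $\theta$ consists of
\begin{enumerate}
\item a finite $p'$-group $\theta(B)$ with an action of $A$, for each $1\ne B\le A$, and
\item an equivariant injection $\theta(B')\to\theta(B)$ with image $C_{\theta(B)}(B')$, for each $B\le B'$,
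\end{enumerate}
such that the injections form a functor.
If $A$ acts on a finite $p'$-group $K$, then $B\mapsto C_K(B)$ is an $A$-amalgam.
An amalgam isomorphic to one of these is \emph{complete}, with \emph{completion} $K$.
\end{definition}

We treat the injections as inclusions and write $\theta(a)$ for $\theta(\gen a)$.
Theorem~\ref{sft} says that an amalgam of rank at least three is complete \emph{if} it embeds in a finite group.

\begin{theorem}[Main Theorem]\label{main}
If $m(A)\ge4$, then every $A$-amalgam $\theta$ is complete, and its completion is the colimit of the groups $\theta(B)$.
For every prime $p$, there is an amalgam with $m(A)=3$ that embeds in no group.
\end{theorem}

Thus the evident presentation, with generators and relations those of the $\theta(B)$, defines a finite group in which nothing collapses.
The proof is independent of the classification when the $\theta(B)$ are solvable, and so in particular when $p=2$.
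In general the classification enters through Theorems~\ref{sft} and~\ref{cfsg}.

\subsection{Degree and embeddability of punctured groups}

A \emph{punctured group} on a finite $p$-group $S$ is a finite locality whose objects are all the nonidentity subgroups of $S$ \cite{HLL}.
Its \emph{local subgroups} are the groups $N_L(P)$ for $1\neq P\le S$.
A finite group $G$ with Sylow subgroup $S$ has a punctured group, whose elements are the $g\in G$ with $S\cap S^g\neq1$.

\begin{theorem}\label{abelian}
Let $L$ be a punctured group on an elementary abelian group $S$, with $p$-solvable local subgroups.
\begin{enumerate}
\item Either $L$ is a group or $\deg(L)=m(S)$.
\item If $\deg(L)\ne3$, then $L$ embeds in a group.
\item If $\deg(L)\ge4$, then $L$ is the punctured group of a finite $p$-solvable group.
\end{enumerate}
For every $p$ there is such an $L$ of degree $3$ that embeds in no group.
\end{theorem}

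In this class, then, associativity can fail only when $L$ is lower $5$-Segal but not lower $3$-Segal.
A version of (3) holds for every $S$.
Recall that a fusion system $\F$ on $S$ is \emph{constrained} if $O_p(\F)$ contains its centralizer in $S$.

\begin{theorem}\label{general}
For each prime $p$ there is an integer $d(p)$ with the following property.
If a punctured group has $p$-solvable local subgroups, a constrained fusion system, and degree at least $d(p)$, then it is the punctured group of a finite $p$-solvable group.
\end{theorem}

Both results follow from the explicit criterion in Theorem~\ref{realize}.

\subsection{Earlier work and methods}

All the versions of Theorem~\ref{sft} that we know of start from an ambient group, although Flavell's \cite{Fla2} allows it to be infinite.
The nearest result for localities is the signalizer functor theorem of Henke, Libman, and Lynd \cite{HLL}.
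It produces a partial normal subgroup that can be factored out, and does not address whether this partial subgroup lies in a group.

We use Theorem~\ref{sft} in rank three, inside the groups $\theta(a)$, to make sense of normalizers and radicals in an abstract amalgam.
Several classical ideas then become available.
Lemma~\ref{sylow} is Thompson's transitivity argument, and the analysis of a minimal counterexample through normalizers follows Goldschmidt and Bender \cite{Gol,Ben}.
The use of subgroups invariant under a centralizer comes from \cite{Gla} and from Flavell's work \cite{Fla1}.
The steps that must construct a group are new.
They are the extension theorem of Section~\ref{sec ext} and the recognition argument of Section~\ref{sec nonsolv}.

The extension theorem depends on the connectivity of certain $p$-subgroup complexes in ranks three and four (Theorem~\ref{conn}).
For solvable groups this is a theorem of Quillen \cite{Qui}.
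The rank three statement was conjectured by Aschbacher and proved in many cases in \cite{A93,Seg}; see \cite{MP} for an account.
We need both ranks in general, so we include a proof.

\subsection{Outline and suggestions for reading}

Section~\ref{sec machinery} collects the quoted results and gives the rank three example.
Section~\ref{sec ext} shows that completeness is preserved by extensions.
Section~\ref{sec minimal} sets up local analysis in a minimal counterexample, and Section~\ref{sec proof} proves the Main Theorem.
Punctured groups return in Section~\ref{sec punctured}.
Readers interested only in solvable amalgams can omit Section~\ref{sec nonsolv} and Appendix~\ref{app}.

\section{Coprime machinery}\label{sec machinery}

Actions are written on the right.
A \emph{hyperplane} of $A$ is a subgroup of index $p$.

\subsection{Coprime action}

The next lemma can be found in \cite[Chapter 8]{KS}.
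We use its first three parts without comment.

\begin{lemma}\label{coprime}
Let $A$ act on a finite $p'$-group $G$, and let $a\in A$.
\begin{enumerate}
\item If $N$ is an invariant normal subgroup, then $C_G(A)$ maps onto $C_{G/N}(A)$.
\item $G$ is generated by the $C_G(H)$ with $|A:H|\le p$. If $A$ is noncyclic, it is generated by the $C_G(b)$ with $b\in A^\#$.
\item Each invariant $q$-subgroup lies in an invariant Sylow $q$-subgroup, and the latter are conjugate under $C_G(A)$.
\item If $G$ is solvable and $a$ centralizes $F(G)$, then $a$ centralizes $G$.
\item If $G$ is a $q$-group and $a$ centralizes $PC_G(P)$ for some $P\le G$, then $a$ centralizes $G$.
\end{enumerate}
\end{lemma}

For the first part of the following see \cite[\S8.2]{KS}, and for the second see \cite[\S36]{A00} or \cite[\S1]{Fla1}.

\begin{lemma}\label{solvfacts}
Let $q$ be a prime and let $P$ be a $q$-subgroup of a finite group $G$.
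\begin{enumerate}
\item If $G$ is $q$-solvable, then $O_{q'}(N_G(P))=O_{q'}(C_G(P))=C_{O_{q'}(G)}(P)$.
\item Suppose $G$ is a solvable $p'$-group, $q$ is odd, and $a$ is an automorphism of $G$ with $a^p=1$. If $P$ is invariant under $a$ and $C_G(a)$, then $[P,a]\le O_q(G)$.
\end{enumerate}
\end{lemma}

We take the following from \cite[Theorems 7.1.2 and 2.2.7]{GLS}; see also \cite[Theorem 4.1]{Fla1}.

\begin{theorem}\label{cfsg}
Let $J$ be a nonabelian finite simple $p'$-group.
The Sylow $p$-subgroups of $\Aut(J)$ are cyclic.
If $\sigma\in\Aut(J)$ has order $p$, then $J$ is of Lie type and $\sigma$ is conjugate to a field automorphism.
In this case $C_J(\sigma)$ is nontrivial and has at most one nonabelian composition factor.
\end{theorem}

Let $\Ap(G)$ be the poset of nonidentity elementary abelian $p$-subgroups of $G$.
The next theorem is proved in Appendix~\ref{app}.
For solvable $K$ it is part of \cite[Theorem 11.2]{Qui}.

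\begin{theorem}\label{conn}
If $A$ acts on a finite $p'$-group $K$ and $1\le m(A)\le4$, then $\Ap(KA)$ is $(m(A)-2)$-connected.
\end{theorem}

The group $K$ acts on $\Ap(KA)$ with strict fundamental domain $\Ap(A)$ and stabilizers $C_K(B)$.
Writing $\BB$ for classifying spaces, we therefore have a fiber sequence
\begin{equation}\label{borel}
|\Ap(KA)|\longrightarrow\hocolim_{1\ne B\le A}\BB C_K(B)\longrightarrow\BB K.
\end{equation}
Since $\Ap(A)$ is contractible, the fundamental group of the middle term is the colimit of the groups $C_K(B)$.

\begin{corollary}\label{colimit}
If $m(A)\ge3$, then $K$ is the colimit of the $C_K(B)$ for $1\ne B\le A$.
\end{corollary}
\begin{proof}
In rank three this follows from Theorem~\ref{conn} and \eqref{borel}.
In general, choose $H\le A$ of rank three.
Given compatible homomorphisms out of the $C_K(B)$, those with $B\le H$ extend uniquely to $K$.
The extension agrees with the given map on every $C_K(B)$, since this group is generated by the $C_K(BD)$ with $1\ne D\le H$.
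\end{proof}

\subsection{Amalgams}

A \emph{subamalgam} $\xi\le\theta$ is a family of $A$-invariant subgroups $\xi(B)\le\theta(B)$ such that
\begin{equation}\label{balance}
\xi(B)\cap\theta(B')=\xi(B')\qquad\text{for } B\le B'.
\end{equation}
It is \emph{normal} if each $\xi(B)$ is normal in $\theta(B)$.
The groups $\theta(B)/\xi(B)$ then form an amalgam $\theta/\xi$.
For $H\le A$, the groups $\theta(B)$ with $B\le H$ form an $H$-amalgam $\theta|_H$.

\begin{lemma}\label{basic}
Suppose $m(A)\ge3$.
\begin{enumerate}
\item If $\theta$ has completion $K$, then the subamalgams of $\theta$ are the amalgams of the $A$-invariant subgroups of $K$, and normal subamalgams correspond to normal subgroups. In particular, subamalgams and quotients of $\theta$ are complete.
\item If $H\le A$ has rank at least three and $\theta|_H$ is complete, then $\theta$ is complete.
\end{enumerate}
\end{lemma}
\begin{proof}
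(1) A subamalgam $\xi$ is a signalizer functor on $K$, so it has a completion $N\le K$ by Theorem~\ref{sft}.
Suppose $\xi$ is normal and $H$ is a hyperplane.
Then $C_K(H)$ normalizes the groups $\xi(b)$ for $b\in H^\#$, which generate $N$.
Hence $N\trianglelefteq K$.

(2) Let $K$ be the completion of $\theta|_H$.
By Corollary~\ref{colimit}, the action of $A$ on the groups of $\theta|_H$ extends to $K$.
For $1\ne B\le A$, both $\theta(B)$ and $C_K(B)$ are completions of the $H$-amalgam $D\mapsto\theta(BD)$.
The same corollary gives isomorphisms $\theta(B)\cong C_K(B)$, equivariant and natural in $B$.
\end{proof}

In rank four, a subamalgam only has to be specified on part of the poset.

\begin{lemma}\label{fill}
Let $m(A)=4$.
Suppose that $A$-invariant subgroups $\xi(B)\le\theta(B)$ satisfying \eqref{balance} are given either
\begin{enumerate}
\item for all noncyclic $B\le A$, or
\item for all $1\ne B\le H$, where $H$ is a fixed hyperplane.
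\end{enumerate}
Then they extend uniquely to a subamalgam of $\theta$.
It is normal if each given $\xi(B)$ is normal in $\theta(B)$.
\end{lemma}
\begin{proof}
In case (1), fix $a\in A^\#$.
The groups $\xi(B)$ with $a\in B$ and $m(B)=2$ form an $A/\gen a$-signalizer functor on $\theta(a)$.
We must take $\xi(a)$ to be the group they generate, and \eqref{balance} holds by Theorem~\ref{sft}.
For normality, let $H'$ be a hyperplane containing $a$.
As $H'/\gen a$ is noncyclic, $\xi(a)$ is generated by the $\xi(B)$ with $\gen a<B\le H'$, so $\theta(H')$ normalizes it.
These groups $\theta(H')$ generate $\theta(a)$.

In case (2), we must set $\xi(B)=\theta(B)\cap\xi(B\cap H)$ for noncyclic $B$.
Now apply (1).
The result agrees with the given $\xi(a)$ for $a\in H^\#$, since both groups are generated by the $\xi(B)$ with $\gen a<B$.
\end{proof}

\subsection{A non-associative amalgam of rank three}

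\begin{example}\label{example}
Let $m(A)=3$, and let $q$ be an odd prime congruent to $1$ modulo $p$.
Choose independent characters $\chi_1,\chi_2,\chi_3\colon A\to\FF_q^\times$.
Let $V$ be the $\FF_qA$-module with a basis of eigenvectors
\[
x_1,\ x_2,\ x_3,\ y,\ z\qquad\text{of weights}\qquad \chi_1,\ \chi_2,\ \chi_3,\ \chi_1\chi_2,\ \chi_1\chi_2\chi_3.
\]
Define an equivariant alternating bracket by $[x_1,x_2]=y$ and $[y,x_3]=z$, with all other pairs of basis vectors having bracket zero.

No $a\in A^\#$ fixes all three $x_i$, so double brackets vanish on $C_V(a)$.
The product $uv=u+v+\frac12[u,v]$ thus makes each $\theta(B)=C_V(B)$ into a $q$-group whose commutator is the bracket, and $\theta$ is an amalgam.
Any two basis vectors lie in a common $\theta(a)$.
In the colimit, therefore, $x_3$ commutes with $x_1$ and $x_2$, and hence with their commutator $y$.
It follows that the nonidentity element $z$ maps to $1$.
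\end{example}

\section{Extensions of amalgams}\label{sec ext}

Example~\ref{example} is a central extension of a complete amalgam.
In this section we show that extensions cause no trouble in rank four.

\begin{theorem}\label{extension}
Let $m(A)=4$ and let $\nu$ be a normal subamalgam of $\theta$.
If $\nu$ and $\theta/\nu$ are complete, then so is $\theta$.
\end{theorem}
\begin{proof}
Let $N$ and $\bar K$ be the completions of $\nu$ and $\theta/\nu$.
We first make each $\theta(B)$ act on the whole of $N$.

Suppose $B$ is noncyclic and $g\in\theta(B)$.
At most one automorphism of $N$ restricts to conjugation by $g$ on $\nu(b)$ for every $b\in B^\#$.
If $m(B)\ge3$ there is one, by Corollary~\ref{colimit} applied to $\nu|_B$.
If $m(B)=2$, the elements $g$ for which there is one form a subgroup.
This subgroup contains $\theta(H)$ for every hyperplane $H>B$, so it is all of $\theta(B)$.
We obtain compatible homomorphisms $\theta(B)\to\Aut(N)$ for noncyclic $B$.
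They extend to each $\theta(a)$, by Corollary~\ref{colimit} applied to the action of $A/\gen a$.

These actions are $A$-equivariant by uniqueness.
Moreover $\theta(B)$ acts on $\nu(B)\le N$ by conjugation, and $\nu(B)$ acts on $N$ by conjugation, as one sees on the generators coming from hyperplanes.
We can therefore form
\[
\hat\theta(B)=\bigl(N\rtimes\theta(B)\bigr)\big/\{(n^{-1},n)\mid n\in\nu(B)\}.
\]
This group contains $\theta(B)$, and there are exact sequences
\[
1\to N\to\hat\theta(B)\to C_{\bar K}(B)\to1,
\]
natural in $B$ and constant on the kernel.
By Puppe's theorem \cite{Pup} they give a fiber sequence
\[
\BB N\longrightarrow\hocolim_B\BB\hat\theta(B)\longrightarrow\hocolim_B\BB C_{\bar K}(B).
\]
By Theorem~\ref{conn} and \eqref{borel}, the base has $\pi_1=\bar K$ and $\pi_2=0$.
The fundamental group of the total space is the colimit $K$ of the $\hat\theta(B)$, on which $A$ acts.
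Thus $K$ is an extension of $\bar K$ by $N$, and each $\hat\theta(B)$ embeds in it.
Finally, $\theta(B)\le C_K(B)$, and both groups have order $|C_N(B)|\,|C_{\bar K}(B)|$.
\end{proof}

\section{Local analysis in an amalgam}\label{sec minimal}

By Lemma~\ref{basic}(2), it is enough to prove completeness in rank four.
Throughout this section and the next,
\[
m(A)=4\text{ and $\theta$ is an incomplete $A$-amalgam with $\textstyle\sum_B|\theta(B)|$ minimal.}
\]
Every proper subamalgam of $\theta$ is complete.
By Theorem~\ref{extension}, the only normal subamalgams are $1$ and $\theta$.

\subsection{Radicals}

Suppose $\rho$ assigns a characteristic subgroup to each group in some subgroup-closed class of finite $p'$-groups.
We call $\rho$ a \emph{local radical} if, whenever a noncyclic elementary abelian $p$-group $B$ acts on a group $G$ of the class,
\begin{equation}\label{radical}
C_{\rho(G)}(b)\le\rho(C_G(b))\ \text{ for } b\in B,\qquad\text{and}\qquad\bigcap_{b\in B^\#}\rho(C_G(b))\le\rho(G).
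\end{equation}

\begin{proposition}\label{dichotomy}
Let $\rho$ be a local radical defined on all the groups of $\theta$.
Suppose that for some noncyclic $B$, a nonidentity element of $\theta(B)$ lies in $\rho(\theta(b))$ for every $b\in B^\#$.
Then $\theta(a)=\rho(\theta(a))$ for all $a\in A^\#$.
\end{proposition}
\begin{proof}
For noncyclic $B$, let $\nu(B)$ consist of the elements of $\theta(B)$ lying in $\rho(\theta(b))$ for every $b\in B^\#$.
This is an $A$-invariant normal subgroup, and $\nu(B')\le\nu(B)$ for $B\le B'$.
Conversely, let $g\in\nu(B)\cap\theta(B')$ and $1\ne b'\in B'$.
The first half of \eqref{radical} puts $g$ in $\rho(\theta(\gen{b,b'}))$ for each $b\in B^\#$.
The second half then puts $g$ in $\rho(\theta(b'))$, so $g\in\nu(B')$.

By Lemma~\ref{fill}, $\nu$ extends to a normal subamalgam, and $\nu(a)\le\rho(\theta(a))$ by construction.
Since $\nu\ne1$, we have $\nu=\theta$.
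\end{proof}

Let $\kappa(G)$ be the group of elements of $G$ that normalize every simple direct factor of every nonabelian chief factor.
By the Jordan--H\"older theorem, it can be computed from any normal series whose factors are solvable or are products of nonabelian simple groups.

\begin{lemma}\label{radicals}
For any set of primes $\pi$, the operator $O_\pi$ is a local radical on solvable $p'$-groups.
The operator $\kappa$ is a local radical on all finite $p'$-groups.
\end{lemma}
\begin{proof}
The first condition for $O_\pi$ is clear.
For the second we may assume $O_\pi(G)=1$, so that $F(G)$ is a $\pi'$-group.
An element of the intersection centralizes each $C_{F(G)}(b)$, and hence $F(G)$.
It is thus a $\pi$-element of $F(G)$, and so is trivial.

For $\kappa$, take a chief series of $GB$ through $G$ and intersect it with $C_G(b)$.
If $V$ is a nonabelian factor, then $C_V(b)$ is a direct product of groups $C_{\mathcal O}$, one for each orbit $\mathcal O$ of $\gen b$ on the simple factors of $V$.
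By Theorem~\ref{cfsg}, each $C_{\mathcal O}$ has at most one nonabelian composition factor.
So $\kappa(C_G(b))$ consists of the elements of $C_G(b)$ that preserve every $\mathcal O$ with $C_{\mathcal O}$ nonsolvable.
This gives the first condition.

Now let $g$ lie in every $\kappa(C_G(b))$, and let $J$ be a simple factor of $V$.
By Theorem~\ref{cfsg}, some $b\in B^\#$ either moves or centralizes $J$.
For the $\gen b$-orbit $\mathcal O$ of $J$ we then have $C_{\mathcal O}\cong J$, so $g$ preserves $\mathcal O$.
As $g$ is a $p'$-element commuting with $b$, it fixes $\mathcal O$ pointwise.
\end{proof}

\subsection{Normalizers and Sylow subgroups}

A \emph{$\theta$-subgroup} is a proper subamalgam of $\theta$, which we identify with its completion $U$.
Thus $C_U(B)$ is a subgroup of $\theta(B)$.
By Lemma~\ref{basic}(1), the $\theta$-subgroups contained in $U$ are just its $A$-invariant subgroups.
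Each $\theta(a)$ is a $\theta$-subgroup, by way of $B\mapsto\theta(B\gen a)$.
An intersection of $\theta$-subgroups is again one, and $\theta(A)$ permutes them by conjugation.

\begin{lemma}\label{normalizer}
For each $\theta$-subgroup $U\ne1$ there is a $\theta$-subgroup $N(U)$ that contains $U$ as a normal subgroup, and contains $N_W(U)$ for every $\theta$-subgroup $W\ge U$.
\end{lemma}
\begin{proof}
For noncyclic $B$, let $\xi(B)$ consist of the elements of $\theta(B)$ that normalize $C_U(b)$ for every $b\in B^\#$.
Suppose $B\le B'$, $g\in\xi(B)\cap\theta(B')$, and $1\ne b'\in B'$.
Then $g$ normalizes the groups $C_U(\gen{b,b'})$ for $b\in B^\#$, and these generate $C_U(b')$.
So \eqref{balance} holds, and $\xi$ extends to a subamalgam $N(U)$ by Lemma~\ref{fill}.
It contains each $N_W(U)$, and $U$ is normal in it by the same lemma.
It is proper because $U$ is not normal in $\theta$.
\end{proof}

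A \emph{Sylow $q$-subgroup of $\theta$} is a maximal member of the set of $\theta$-subgroups that are $q$-groups.

\begin{lemma}\label{sylow}
If $T$ is a Sylow $q$-subgroup of $\theta$, then $C_T(a)$ is a Sylow $q$-subgroup of $\theta(a)$ for every $a\in A^\#$.
In particular, the $\theta(a)$ are not all $q$-groups.
\end{lemma}
\begin{proof}
An invariant Sylow $q$-subgroup of $\theta(a)$ lies in some Sylow $q$-subgroup of $\theta$.
So it suffices to show that the latter are all conjugate under $\theta(A)$.
If not, choose nonconjugate $T_1,T_2$ with $D=T_1\cap T_2$ of maximal order.
Note that $D$ is proper in each $T_i$.

There is a $\theta$-subgroup $W$ with $T_i\cap W>D$ for $i=1,2$.
If $D\ne1$, take $W=N(D)$.
If $D=1$, choose hyperplanes $H_i$ with $C_{T_i}(H_i)\ne1$, and take $W=\theta(b)$ for some $1\ne b\in H_1\cap H_2$.

For a suitable $c\in C_W(A)$, the groups $T_1\cap W$ and $(T_2\cap W)^c$ lie in a common invariant Sylow $q$-subgroup of $W$, and hence in a Sylow $q$-subgroup $T_3$ of $\theta$.
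By the choice of $D$, the group $T_3$ is conjugate to both $T_1$ and $T_2^c$, a contradiction.
\end{proof}

\section{Completeness in rank four}\label{sec proof}

\subsection{The solvable case}

\begin{proposition}\label{solvable}
Some $\theta(a)$ is nonsolvable.
\end{proposition}
\begin{proof}
Assume they are all solvable, and let $q$ be any prime dividing some $|\theta(a)|$.
The $\theta(a)$ are neither all $q$-groups nor all $q'$-groups.
Proposition~\ref{dichotomy} therefore gives the following, for $\rho=O_q$ and for $\rho=O_{q'}$.
\begin{equation}\label{star}
\text{If $B$ is noncyclic and $g\in\theta(B)$ lies in $\rho(\theta(b))$ for all $b\in B^\#$, then $g=1$.}
\end{equation}

\smallskip\noindent
\emph{Step 1: if a $\theta$-subgroup $P\ne1$ is a $q$-group, then $Y=O_{q'}(N(P))$ is trivial.}
Suppose first that some hyperplane $H_1$ centralizes $P$.
Let $H$ be any hyperplane, and put $B=H\cap H_1$, which is noncyclic.
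For $b\in B^\#$ we have $P\le\theta(b)$ and $C_{N(P)}(b)=N_{\theta(b)}(P)$.
By Lemma~\ref{solvfacts}(1),
\[
C_Y(H)\le O_{q'}(N_{\theta(b)}(P))\le O_{q'}(\theta(b)).
\]
Thus $C_Y(H)=1$ by \eqref{star}, and so $Y=1$.

In general, choose a hyperplane $H_1$ with $P_1=C_{Z(P)}(H_1)\ne1$, and let $M_1=N(P_1)$.
Since $YP$ centralizes $P_1$, we have $Y\le N_{M_1}(P)\le N(P)$.
Hence $Y\le O_{q'}(N_{M_1}(P))\le O_{q'}(M_1)=1$.

\smallskip\noindent
\emph{Step 2: if $q$ is odd, then $O_q(\theta(a))=1$ for all $a\in A^\#$.}
Suppose $P=O_q(\theta(a))\ne1$, and put $M=N(P)$ and $Q=O_q(M)$.
Then $\theta(a)\le M$.
So for every $b\in A^\#$, the subgroup $C_Q(b)$ of $\theta(b)$ is invariant under $a$ and $C_{\theta(b)}(a)$.
Lemma~\ref{solvfacts}(2) gives $[C_Q(b),a]\le O_q(\theta(b))$.
By \eqref{star}, $[C_Q(H),a]=1$ for each hyperplane $H$, so $a$ centralizes $Q$.
But $Q=F(M)$ by Step 1, so $a$ centralizes $M$ by Lemma~\ref{coprime}(4).

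Let $T$ be a Sylow $q$-subgroup of $\theta$ containing $P$.
Since $PC_T(P)\le M$, Lemma~\ref{coprime}(5) shows that $a$ centralizes $T$.
By Lemma~\ref{sylow}, it centralizes a Sylow $q$-subgroup of each $\theta(b)$, and hence the Fitting subgroup of $\theta(b)/O_{q'}(\theta(b))$.
Therefore $[\theta(b),a]\le O_{q'}(\theta(b))$.
Now \eqref{star} gives $[\theta(H),a]=1$ for every hyperplane $H$.
So $a$ acts trivially on every $\theta(B)$, and $\theta(a)$ is a completion of $\theta$, a contradiction.

\smallskip\noindent
\emph{Step 3.}
We now have $F(\theta(a))=O_2(\theta(a))$ for all $a$.
As $\theta\neq1$, a Sylow $2$-subgroup $T$ of $\theta$ is nontrivial.
Choose a hyperplane $H$ with $Z=C_{Z(T)}(H)\ne1$.
For $b\in H^\#$, the group $Z$ centralizes $C_T(b)\ge F(\theta(b))$, so $Z\le O_2(\theta(b))$.
This contradicts \eqref{star}.
\end{proof}

\subsection{The nonsolvable case}\label{sec nonsolv}

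Our aim is to construct a nontrivial map from $\theta$ to a finite group.
This requires a consistent choice of one simple factor in each of many groups, and the next lemma will make the choice.
In it, $R^\Omega$ denotes the group of functions $\Omega\to R$.

\begin{lemma}\label{points}
Let $H$ be elementary abelian of rank three.
Let $\Omega(B)$, for $1\ne B\le H$, be a functor to nonempty finite $H$-sets such that each map $\Omega(B)\to\Omega(B')$ is the quotient by $B'$.
Suppose the $H$-amalgam $B\mapsto R^{\Omega(B)}$ is complete for some nonnilpotent finite $p'$-group $R$.
Then there is a compatible family of points $\omega_B\in\Omega(B)$.
\end{lemma}
\begin{proof}
A minimal nonnilpotent subgroup of $R$ has a quotient $\FF\rtimes\mu$, where $\FF$ is a finite field and $\mu\le\FF^\times$ has prime order.
By Lemma~\ref{basic}(1) we may assume $R=\FF\rtimes\mu$.
The completion then has a normal subgroup $U$ completing $\FF^{\Omega(B)}$, and a subgroup $T$ completing $\mu^{\Omega(B)}$.

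Both $U$ and $T$ are generated by the fixed points of hyperplanes of $H$, and any two hyperplanes of $H$ meet nontrivially.
Any two of these generators therefore lie in a single $R^{\Omega(B)}$, and it follows that $U$ and $T$ are abelian.
By Corollary~\ref{colimit}, scalar multiplication extends to $U$ and makes it an $\FF$-space.
The action of $T$ is linear, as one again checks on pairs of generators.
It is diagonalizable because $T$ has exponent $|\mu|$.

Choose a linear functional $\lambda\colon U\to\FF$ that is an eigenvector for $T$ and is nonzero on the constant function $1$.
Its restriction to $\FF^{\Omega(B)}$ is a nonzero eigenvector for $\mu^{\Omega(B)}$.
The evaluations at different points of $\Omega(B)$ afford different characters of that group.
So the restriction is a multiple of evaluation at a unique point $\omega_B$, and uniqueness gives compatibility.
\end{proof}

We return to the minimal counterexample.

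\begin{lemma}\label{kappa}
For every $1\ne B\le A$, all nonabelian chief factors of $\theta(B)$ are simple.
\end{lemma}
\begin{proof}
Nonabelian simple groups have even order.
So an element centralizing a Sylow $2$-subgroup of a group $G$ lies in $\kappa(G)$.
For the same reason, Proposition~\ref{solvable} shows that a Sylow $2$-subgroup $T$ of $\theta$ is nontrivial.
Choose a hyperplane $H$ with $C_{Z(T)}(H)\ne1$.
By Lemma~\ref{sylow}, this group lies in $\kappa(\theta(b))$ for every $b\in H^\#$.
Proposition~\ref{dichotomy} gives $\theta(a)=\kappa(\theta(a))$ for all $a$, and \eqref{radical} extends this to all $\theta(B)$.
\end{proof}

Let $J$ have maximal order among the nonabelian composition factors of the groups $\theta(B)$.
Call a homomorphism to $\Aut(J)$ \emph{full} if its image contains the group $J$ of inner automorphisms.
Equivalently, it is the conjugation action on a chief factor that has been identified with $J$.

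\begin{lemma}\label{full}
If $1\ne B\le B'$, then every full homomorphism on $\theta(B')$ extends to $\theta(B)$, and $B'$ permutes its extensions transitively.
For some hyperplane $H$ there is a full homomorphism on $\theta(H)$.
\end{lemma}
\begin{proof}
By induction we may assume $B'=B\gen b$.
Put $G=\theta(B)$ and $C=C_G(b)$, and let $\phi$ be full on $C$.
Take a chief series $(N_i)$ of $G\gen b$ through $G$.
Let $i$ be least with $\phi(N_i\cap C)\ne1$, and put $V=N_i/N_{i-1}$.
Then $\phi(N_i\cap C)$ contains $J$ and is a quotient of $C_V(b)$, so $V$ is nonabelian.
By Lemma~\ref{kappa}, $\gen b$ permutes the simple factors of $V$ transitively, and hence $C_V(b)$ projects injectively to each of them.
By the maximality of $|J|$, these projections are isomorphisms and $\phi$ identifies $C_V(b)$ with $J$.
The action of $G$ on each simple factor of $V$ is thus an extension of $\phi$.

Let $\psi$ be any extension, and let $j\le i$ be least with $\psi(N_j)\ne1$.
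Then $\psi$ is the action on a simple factor of $N_j/N_{j-1}$.
The fixed points of $b$ project nontrivially to this factor by Theorem~\ref{cfsg}, so $\phi(N_j\cap C)\ne1$ and $j=i$.
The identification of the factor with $J$ is determined by $\phi$.
So $\psi$ is one of the extensions already found, and these form a single $\gen b$-orbit.

For the last statement, let $J$ be a simple factor of a chief factor of $\theta(B)A$.
If $m(B)\le2$, then by Theorem~\ref{cfsg} some $b\notin B$ moves or centralizes $J$, and so $J$ is a composition factor of $\theta(B\gen b)$.
We may therefore assume $m(B)\ge3$.
If $B=A$, extend to any hyperplane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a hyperplane $H$ and a full homomorphism $\phi$ on $\theta(H)$.
For $1\ne B\le H$, let $\Omega(B)$ be the set of extensions of $\phi$ to $\theta(B)$.
By Lemma~\ref{full}, these sets form a functor of the kind considered in Lemma~\ref{points}.

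The stabilizer $A_1$ of $\ker\phi$ in $A$ acts on $J$.
Choose an $A_1$-invariant Sylow subgroup of $J$ for an odd prime dividing $|J|$, and let $R$ be the normalizer of the center of its Thompson subgroup.
Then $R$ is a proper $A_1$-invariant subgroup of $J$.
It is not nilpotent, by the Glauberman--Thompson normal complement theorem \cite[Theorem 8.3.1]{Gor}.
For $1\ne B\le H$, put
\[
\xi(B)=\{g\in\theta(B)\mid\omega(g^a)\in R\text{ for all }\omega\in\Omega(B)\text{ and }a\in A\}.
\]
These subgroups are $A$-invariant, and they satisfy \eqref{balance} because the maps $\Omega(B)\to\Omega(B')$ are onto.
By Lemma~\ref{fill} they extend to a subamalgam $\xi$.
It is proper since $R<J$, and so it is complete.

We claim that evaluation $\xi(B)\to R^{\Omega(B)}$ is surjective.
The members $\omega$ of $\Omega(B)$ are the actions on simple factors $J_\omega$ of a single chief factor of $\theta(B)A$.
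Distinct members have distinct factors, as they all extend $\phi$.
Given $\omega$ and $r\in R$, choose $g$ representing the element of $J_\omega$ with $\omega(g)=r$.
Then $\omega'(g^a)=1$ unless $J_\omega^a=J_{\omega'}$.
In that case, $h\mapsto\omega'(h^a)$ is $\omega$ followed by conjugation by some $\alpha\in\Aut(J)$.
Restricting to $\theta(H)$ shows that $a\in A_1$ and that $a$ induces $\alpha$, so $\omega'(g^a)=r^\alpha\in R$.
Thus $g\in\xi(B)$.
Its image is the function with value $r$ at $\omega$ and $1$ elsewhere, which proves the claim.

By Lemma~\ref{basic}(1), the amalgam $B\mapsto R^{\Omega(B)}$ is complete.
Lemma~\ref{points} now provides compatible extensions $\omega_B$ of $\phi$.
They give compatible $A$-equivariant homomorphisms
\[
\theta(B)\longrightarrow W=\Map(A,\Aut(J)),\qquad g\longmapsto\bigl(a\mapsto\omega_B(g^a)\bigr),
\]
for $1\ne B\le H$.
By Lemma~\ref{fill}, the kernels extend to a normal subamalgam of $\theta$.
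It is proper, and hence trivial.
So $\theta|_H$ is an $H$-signalizer functor on the finite group $W$, and it is complete by Theorem~\ref{sft}.
By Lemma~\ref{basic}(2), $\theta$ is complete.

This contradiction proves completeness in rank at least four.
The remaining assertions are Corollary~\ref{colimit} and Example~\ref{example}.
\end{proof}

\section{Degree and embeddability}\label{sec punctured}

In this section $L$ is a punctured group on $S$, with fusion system $\F$ and with $p$-solvable local subgroups.
We recall the facts we need from \cite[\S2]{Che} and \cite{HLL}.
Each $g\in L$ determines a subgroup $S_g=\{s\in S\mid s^g\in S\}\ne1$.
A word is multipliable exactly when its entries successively conjugate some nonidentity subgroup of $S$ into $S$.
If $1\ne P\le S_g$, then conjugation by $g$ is an isomorphism $N_L(P)\to N_L(P^g)$.
The system $\F$ is saturated, and its morphisms between nonidentity subgroups are conjugations by elements of $L$.
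If $P$ is fully normalized, then $N_S(P)$ is a Sylow subgroup of $N_L(P)$.

\subsection{Realizing a punctured group}

For $1\ne P\le S$, put $\theta(P)=O_{p'}(N_L(P))$.
These groups are permuted by conjugation.
If $P\trianglelefteq P'\le S$, then Lemma~\ref{solvfacts}(1), applied in $N_L(P)$, gives
\begin{equation}\label{locbal}
\theta(P')=C_{\theta(P)}(P').
\end{equation}
In particular $\theta(P')\le\theta(P)$ whenever $P\le P'$.

Assume that $Q=O_p(\F)$ is nontrivial.
Put $N=N_L(Q)$ and $N_P=\{n\in N\mid P^n\le S\}$.

\begin{lemma}\label{factor}
For $1\ne P\le S$ we have $\{g\in L\mid P\le S_g\}=\theta(P)N_P$ and $\theta(P)\cap N=\theta(PQ)$.
\end{lemma}
\begin{proof}
We prove the first equality by downward induction on $|P|$.
Let $P\le S_g$.
As $Q$ is normal in $\F$, elements of $N$ conjugate $P$ and $P^g$ to the same fully normalized subgroup.
So we may assume that $P$ is fully normalized and $g\in X=N_L(P)$.
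Put $P_1=N_S(P)\cap O_{p',p}(X)$, so that $X=\theta(P)N_X(P_1)$ by the Frattini argument.
If $P_1>P$, induction applies.
If $P_1=P$, then $P$ is centric and radical because $X$ is $p$-solvable.
In that case $Q\le P$ by \cite[Proposition I.4.5]{AKO}, and $g\in N$.

Next let $k\in\theta(P)\cap N$.
It normalizes $P'=N_{PQ}(P)$, so $[k,P']\le\theta(P)\cap P'=1$.
Thus $k\in\theta(P')$ by \eqref{locbal}.
Repeating the argument gives $k\in\theta(PQ)$.
The reverse inclusion is clear.
\end{proof}

\begin{theorem}\label{realize}
Suppose $Q$ contains an elementary abelian normal subgroup $A$ of $S$ such that either $m(A)>p^2$, or $m(A)\ge4$ and $A\le Z(S)$.
Then $L$ is the punctured group of a finite $p$-solvable group.
\end{theorem}
\begin{proof}
For a $p$-group $E$ acting on $A$ one has $m(C_A(E))\ge m(A)/|E|$.
So in both cases $m(A)\ge4$, and $C_A(E)$ has rank at least $3$ if $|E|=p$ and at least $2$ if $|E|=p^2$.

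By \eqref{locbal}, the groups $\theta(B)$ with $1\ne B\le A$ form an $A$-amalgam.
By Theorem~\ref{main}, its colimit $K$ is a completion, and $S$ acts on $K$.

Let $s\in S$ have order $p$.
Both $\theta(s)$ and $C_K(s)$ are completions of the $C_A(s)$-amalgam $B\mapsto\theta(B\gen s)$.
Corollary~\ref{colimit} gives a $C_S(s)$-equivariant isomorphism $\iota_s\colon\theta(s)\to C_K(s)$.
If $s$ and $t$ are commuting elements of order $p$, then $\iota_s$ and $\iota_t$ agree on $\theta(\gen{s,t})$.
Indeed, this group is generated by the $\theta(\gen{s,t,b})$ with $1\ne b\in C_A(\gen{s,t})$, and there both maps agree with $\iota_b$.
For $1\ne P\le S$, restrict $\iota_z$ to $\theta(P)$, where $z\in Z(P)$ has order $p$.
This gives compatible identifications
\[
\theta(P)=C_K(P).
\]

Each $\theta(s)$ is generated by its intersections with the $\theta(b)$ for $b\in C_A(s)^\#$.
This has two consequences.
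First, $K$ is also the colimit of the $\theta(P)$ with $1\ne P\le Q$, so $N$ acts on $K$.
Second, for $n\in N_P$ this action restricts to the conjugation map $\theta(P)\to\theta(P^n)$ of $L$.
The normal subgroup $\theta(Q)$ of $N$ acts on $K$ by conjugation, so we can form
\[
G=(K\rtimes N)\big/\{(k^{-1},k)\mid k\in\theta(Q)\}.
\]
Then $G=KN$ is a finite $p$-solvable group with $K\cap N=C_K(Q)$, and $S$ is a Sylow subgroup of $G$.

Suppose $1\ne P\le S$, and let $g\in Kn$ satisfy $P^g\le S$, where $n\in N$.
Then $P^n\le\theta(Q)S$, so by Sylow's theorem we can choose $n\in N_P$.
It follows that $gn^{-1}\in C_K(P)$.
Hence
\[
\{g\in G\mid P^g\le S\}=C_K(P)N_P,\qquad C_K(P)\cap N=C_K(PQ).
\]
Comparing with Lemma~\ref{factor}, we see that $kn\mapsto kn$ is a well-defined bijection
\[
\Phi_P\colon\{g\in L\mid P\le S_g\}\longrightarrow\{g\in G\mid P^g\le S\}.
\]
These bijections are compatible with shrinking $P$.
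They therefore assemble into a bijection $\Phi$ from $L$ to the punctured group of $G$, which preserves the subgroups $S_g$ and the conjugation maps on them.
In particular $\Phi$ matches multipliable words.
It preserves products, since $(kn)(k'n')=(k\,k'^{\,n^{-1}})(nn')$ on both sides.
\end{proof}

\subsection{The degree}

Suppose $L$ is not a group.
We apply the Main Theorem of \cite{HL} to the conjugation action of $L$ on its objects.
It says that $\deg(L)$ is the largest $h$ for which there are subgroups $D_1,\dots,D_h$, each an intersection of subgroups of the form $S_g$, with
\begin{equation}\label{helly}
\bigcap_jD_j=1\qquad\text{and}\qquad\bigcap_{j\ne i}D_j\ne1\ \text{ for each } i.
\end{equation}
Choose $1\ne x_i\in\bigcap_{j\ne i}D_j$.
No $x_i$ lies in the subgroup generated by the others.
By the Burnside basis theorem, $\deg(L)$ is at most the sectional rank of $S$.

\begin{proof}[Proof of Theorem~\ref{abelian}]
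Here $Q=S$, since $S$ is abelian.
If $m(S)=1$, then $L=N$ is a group.
Suppose $r=m(S)\ge2$.
Each hyperplane $H$ with $\theta(H)\ne\theta(S)$ is of the form $S_g$, for $g\in\theta(H)\smallsetminus\theta(S)$.
The intersection $S_0$ of these hyperplanes is normalized by $N$ and centralizes every $\theta(P)$.
If $S_0\ne1$, then $L=N_L(S_0)$ by Lemma~\ref{factor}, so $L$ is a group.
If $S_0=1$, then some $r$ of these hyperplanes satisfy \eqref{helly}.
This proves (1), and (3) follows from Theorem~\ref{realize} with $A=S$.

For (2) it remains to treat $r=2$.
Let $K$ be the free product of the groups $\theta(P)$ with $|P|=p$, amalgamated over $\theta(S)$.
The group $N$ acts on $K$, and we define $G$ and $\Phi$ by the formulas above.
Since $\bigcup_P\theta(P)$ embeds in $K$ and $K\cap N=\theta(S)$, the homomorphism $\Phi\colon L\to G$ is injective.

Finally, let $\theta$ be the amalgam of Example~\ref{example}.
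Let $L$ be the union of the groups $\theta(a)\rtimes A$ inside the set $V\times A$.
Declare a word multipliable when its entries lie in one of these groups, and multiply it there.
With $S=A$ we have $S_{(v,a)}=C_A(v)$, and $(v,a)$ centralizes this subgroup.
So $L$ is a punctured group on $A$, with solvable local subgroups $\theta(B)\rtimes A$.
It embeds in no group, by Example~\ref{example}, and it has degree $3$ by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $Q_0$ be maximal among the abelian subgroups of $Q$ that are normal in $S$, so that $C_Q(Q_0)=Q_0$.
If $m(Q_0)>p^2$, apply Theorem~\ref{realize} to $\Omega_1(Q_0)$.

Suppose $m(Q_0)\le p^2$.
The sectional rank of a $p$-subgroup of $\Aut(Q_0)$ is bounded in terms of $m(Q_0)$ \cite[Lemma 5]{Ros}.
So the sectional rank of $Q$ is bounded in terms of $p$.
As $\F$ is constrained, $Q$ is centric and radical, and $S/Q$ acts faithfully on the Frattini quotient of $Q$.
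Thus the sectional rank of $S$, and with it $\deg(L)$, is bounded in terms of $p$.
\end{proof}

\appendix

\section{Proof of the connectivity theorem}\label{app}

We prove Theorem~\ref{conn} by induction, first on $r=m(A)$ and then on $|K|$.
Put $G=KA$ and $X=\Ap(G)$.
The case $r=1$ is trivial, and the case $r=2$ is Lemma~\ref{coprime}(2).
For $E\in X$ we have $X_{>E}\cong\Ap(C_G(E)/E)$, which is $(r-m(E)-2)$-connected by induction.

Suppose $1<N<K$ is normal in $G$.
Under the map $X\to\Ap(G/N)$, the preimage of the set of subgroups of $EN/N$ is $\Ap(NE)$.
By induction this is $(m(E)-2)$-connected, and the target and its upper intervals are spherical of the expected dimensions.
So $X$ is $(r-2)$-connected by \cite[Theorem 9.1]{Qui}.
If $K$ is abelian we quote \cite[Theorem 11.2]{Qui}, and if $C_A(K)\ne1$ then $X$ is contractible.

We may therefore assume that $K$ is the direct product of the $A$-conjugates of a nonabelian simple group $J$, and that $A$ acts faithfully.
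Then $|N_A(J)|\le p$ by Theorem~\ref{cfsg}.
Choose $A_0\ge N_A(J)$ of order $p$ and a complement $H$ to $A_0$ in $A$, and let $\Lambda=\gen{J^{A_0}}$.
Now
\[
K=\Map(H,\Lambda),
\]
with $H$ acting by translation and $A_0$ acting on values.
The group $\Lambda$ is perfect and centerless, and it is the normal closure of $\Lambda_0=C_\Lambda(A_0)$.

\subsection{Rank three}

Let $\Gamma$ be the colimit of the $C_K(B)$, and let $\pi\colon\Gamma\to K$ be the natural surjection.
We must show that $\pi$ is injective.
Each $C_K(B)$ embeds in $\Gamma$.
By the solvable case, so does $\Map(H,R)$ for each $A_0$-invariant Sylow subgroup $R$ of $\Lambda$, compatibly with the $C_K(B)$.

Regard $H$ as an affine plane.
For $\alpha\in H$, let $Z_\alpha\le C_K(A_0)$ be the copy of $\Lambda_0$ supported at $\alpha$.
Let $R_\alpha\le\Map(H,R)$ be the corresponding copy of $R$.

\begin{lemma}\label{commute}
If $\alpha\ne\beta$, then $Z_\alpha$ and $R_\beta$ commute in $\Gamma$.
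\end{lemma}
\begin{proof}
For $z\in\Lambda_0$ and a line $\ell$, let $z_\ell$ be the function equal to $z$ on $\ell$ and to $1$ elsewhere.
It is fixed by the stabilizer $D$ of $\ell$ in $A$, which has rank two.
Suppose $\beta\notin\ell$, and let $\ell'$ be the parallel line through $\beta$.
The $D$-invariant group $\Map(\ell',R)$ is generated by the fixed points of the elements $d\in D^\#$, and these commute with $z_\ell$ inside $C_K(d)$.
So $z_\ell$ centralizes $R_\beta$.

Let $\ell_0$ be the line through $\alpha$ and $\beta$.
We have the identity of indicator functions
\[
p\,1_\alpha=\sum_{\alpha\in\ell\ne\ell_0}1_\ell-\sum_{\ell\parallel\ell_0,\ \ell\ne\ell_0}1_\ell,
\]
and every line appearing in it misses $\beta$.
As $z$ has order prime to $p$, the lemma follows.
\end{proof}

From now on let $B$ range over the subgroups of order $p$ other than $A_0$.
Every hyperplane contains such a subgroup, so the $C_K(B)$ generate $\Gamma$.
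Each $C_K(B)$ is a direct product of copies of $\Lambda$, one for each orbit of $B$ on the plane.
In particular, $\Gamma$ is perfect.

Fix $\alpha$, and let $K_B$ be the product of the copies whose orbit misses $\alpha$.
It is generated by its intersections with the groups $\Map(H,R)$, so it centralizes $Z_\alpha$ by Lemma~\ref{commute}.
If $H'>B$ is a complement to $A_0$, then $C_K(B)=K_BC_K(H')$.
Hence $C_K(B)$ and $C_K(H')$ produce the same conjugates of $Z_\alpha$.
Any two complements meet nontrivially, so the subgroup $N_\alpha$ generated by these conjugates does not depend on $B$.
It is therefore normal in $\Gamma$.

Since $K_B$ is normal in $C_K(B)$, it centralizes $N_\alpha$.
So all the groups $C_K(B)$ and $C_K(H')$ have the same image in $\Aut(N_\alpha)$, and $|\Gamma:C_\Gamma(N_\alpha)|\le|\Lambda|$.
But $\pi(N_\alpha)$ is the copy of $\Lambda$ at $\alpha$, whose centralizer in $K$ already has index $|\Lambda|$.
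Thus $\ker\pi$ centralizes $N_\alpha$.

The $N_\alpha$ generate $\Gamma$, because $C_K(B)$ is the normal closure of its subgroup $C_K(BA_0)$.
So $\pi$ is a central extension.
It splits over a Sylow subgroup of $K$ for each prime, and hence it splits.
As $\Gamma$ is perfect, $\ker\pi=1$.

\subsection{Rank four}

Let $Y=\Ap(KH)$, which is simply connected by the rank three case.
We use a decomposition of Segev and Webb \cite{SW}.
The subposet of those $E\in X$ with $E\cap KH\ne1$ retracts onto $Y$.
Each remaining $E$ has order $p$, and $X_{>E}$ is simply connected.
Hence $X$ is simply connected and $H_2(Y)\to H_2(X)$ is onto.

\begin{lemma}\label{coinv}
The coinvariants $H_2(Y)_K$ vanish.
\end{lemma}
\begin{proof}
Let $Y'$ be the homotopy colimit of the $\BB C_K(B)$ for $1\ne B\le H$.
By \eqref{borel} and the relative Hurewicz theorem, $H_2(Y)_K\cong H_3(\BB K,Y')$.

Since $\Lambda$ is perfect, the K\"unneth theorem identifies $H_t(C_K(B))$ with the $B$-fixed points of $H_t(K)$, for $t\le3$.
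For $t\ge1$, the module $H_t(K)$ is finite of order prime to $p$.
It is thus a sum of submodules $V_i$, with subgroups $D_i$ of index at most $p$ in $H$, such that $C_{V_i}(B)$ is $V_i$ for $B\le D_i$ and zero otherwise.
The posets $\Ap(D_i)$ and $\Ap(H)$ are contractible.
So in the homology spectral sequence of $Y'$, row $t\le3$ of the second page is $H_t(K)$, concentrated in column zero.
This gives $H_3(\BB K,Y')=0$.
\end{proof}

It now suffices to find one element $1\ne x\in J$ that acts trivially on $H_2(X)$, since the normal closure of $x$ in $G$ is $K$.

\begin{lemma}\label{carrier}
Let $G_1$ be either $G$, with $m=4$, or any extension of a finite $p'$-group by an elementary abelian $p$-group of rank $m=3$.
Let $x\in O_{p'}(G_1)$.
Let $W$ be a subposet of $\Ap(G_1)$ such that $\gen{x,E}\ne G_1$ and $\Ap(\gen{x,E})\subseteq W$ for all $E\in W$.
Suppose $c$ is an $(m-2)$-cycle in $W$ whose link at each vertex $B$ of order $p$ bounds in $W_{>B}$.
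Then $c^x-c$ bounds in $W$.
\end{lemma}
\begin{proof}
By the assumption on links, $c$ is homologous in $W$ to a cycle in the subposet $W_2$ of noncyclic subgroups.
A chain $E_0<\dots<E_d$ in $W_2$ and its conjugate by $x$ both lie in $\Ap(\gen{x,E_d})$.
Since $m(E_d)\ge d+2$, this poset is $d$-connected by induction.
These posets increase with $E_d$.
So the carrier lemma shows that the inclusion $W_2\to W$ is homotopic to conjugation by $x$.
\end{proof}

If $N_A(J)=1$, then $\gen{x^E}$ is abelian for all $x\in J$ and $E\in X$.
Lemma~\ref{carrier} with $W=X$ finishes the proof in this case.

Suppose then that $A_0=N_A(J)$ induces a group $\gen\sigma$ of field automorphisms.
Let $R_+$ and $R_-$ be opposite $\sigma$-invariant Borel subgroups of $J$.
They generate $J$ and are conjugate under $C_J(\sigma)$.
Their intersection is nontrivial, since the field of definition has at least $2^p\ge8$ elements.
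The conjugates of $C_J(\sigma)$ under $R_\pm$ generate a subgroup normalized by $\gen{R_\pm,C_J(\sigma)}=J$, and so they generate $J$.

For $m=2,3,4$, consider the group $G_m=\Map(H_m,J)\rtimes(H_m\times\gen\sigma)$, where $H_m$ is elementary abelian of rank $m-1$.
We identify $J$ with the factor at $1\in H_m$, so that $G=G_4$.
Let $X'\subseteq\Ap(G_m)$ consist of the $E$ with $N_E(J)=1$.
Every other $E$ has a \emph{type}, namely the subgroup of order $p$ of $J\gen\sigma\le\Aut(J)$ induced by $N_E(J)$.
For a set $\Sigma$ of types, let $X_\Sigma$ consist of $X'$ together with the $E$ whose type lies in $\Sigma$.
Put
\[
M=\widetilde H_{m-2}(X'),\qquad M_\Sigma=\ker\bigl(M\to\widetilde H_{m-2}(X_\Sigma)\bigr),
\]
and call $\Sigma$ \emph{$m$-ample} if $M_\Sigma=M$.
We make two observations.

First, $X_\Sigma$ is obtained from $X'$ by attaching the contractible complexes $\Ap(C_{G_m}(Z))$, where $Z$ runs over the conjugates of $\gen\sigma$ with type in $\Sigma$.
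Any two of these meet inside $X'$.
By Mayer--Vietoris,
\begin{equation}\label{sum}
M_\Sigma=\sum_{\tau\in\Sigma}M_{\{\tau\}}.
\end{equation}

Second, let $m\ge3$ and let $B\in X'$ have order $p$.
Then $C_{G_m}(B)/B\cong G_{m-1}$.
The distinguished factor is the diagonal over the $B$-orbit of $J$, identified with $J$ by projection.
Under this isomorphism, $X'_{>B}$ and $(X_\Sigma)_{>B}$ become $X'$ and $X_\Sigma$.

Let $\Sigma_\pm$ be the set of subgroups of order $p$ in $R_\pm\gen\sigma$, and let $\Sigma=\Sigma_+\cup\Sigma_-$.
If $x\in J$ and $E$ has type $\tau$, then the normalizer of $J$ in $\gen{x,E}$ induces $\gen{x,\tau}$ on $J$.
So the hypothesis on $W$ in Lemma~\ref{carrier} holds for $X_{\Sigma_\pm}$ when $x\in R_\pm$, and for $X_\Sigma$ when $x\in R_+\cap R_-$.

\smallskip\noindent
\emph{The sets $\Sigma_\pm$ are $2$-ample.}
Let $K_\pm\le\Map(H_2,J)$ consist of the functions whose value at $1$ lies in $R_\pm$.
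This group acts on $X_{\Sigma_\pm}$, and each member of $X'$ is $K_\pm$-conjugate to a subgroup of $H_2\times\gen\sigma$.
Consider the stabilizer in $K_\pm$ of the connected component of $H_2\times\gen\sigma$.
It contains the constant functions with values in $R_\pm$, which fix the vertex $H_2$.
It also contains the copy of $C_J(\sigma)$ at each point other than $1$, which fixes the vertex $\gen\sigma$.
These subgroups generate $K_\pm$, so $X'$ lies in a single component.

\smallskip\noindent
\emph{The set $\Sigma$ is $3$-ample.}
Take $m=3$.
By the previous step and Lemma~\ref{carrier}, we have $c^x-c\in M_{\Sigma_\pm}\subseteq M_\Sigma$ for all $c\in M$ and $x\in R_\pm$.
So $M_\Sigma$ is invariant under $\gen{R_+,R_-}=J$, which is transitive on types.
By \eqref{sum}, $M_\Sigma$ is the kernel of $M\to H_1(\Ap(G_3))=0$.

\smallskip
Finally take $m=4$ and $1\ne x\in R_+\cap R_-$.
Since $\Sigma$ is $3$-ample, Lemma~\ref{carrier} shows that $x$ acts trivially on the image of $H_2(X')$ in $H_2(X)$.
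This image is all of $H_2(X)$, because $Y\subseteq X'$.
The proof of Theorem~\ref{conn} is complete. \qed

\end{document}
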